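\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dmin}{\mathrm{d}_{\min}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Minimum Distance and Weight Distributions of Individual Regular LDPC Codes over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first positive zero $x_0$ of the growth rate of the average weight distribution is a classical lower bound on the normalized minimum distance of a random $(c,d)$-regular low-density parity-check (LDPC) code. For binary codes this bound is proved to be exact for all $d>c\ge3$. The minimum distance is located up to an additive term that is bounded in probability, and the typical weight distribution is shown to agree with the average one up to a random factor with a positive limit law. Over any other finite field, the corresponding results are proved for all but finitely many degree pairs. Exceptions do occur: for every degree pair, the bound $x_0$ is strictly improved over all fields beyond an explicit size.
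\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ince} Gallager's work \cite{Gal}, the minimum distance $\dmin$ of a random LDPC code has been estimated by counting the expected number of light codewords. For the $(c,d)$-regular ensemble over $\F$, this method was developed in \cite{BB04,CF08} and by Yang, Honold, Chen, Zhang, and Qiu \cite{YHCZQ}. The latter authors showed that the growth rate $\omega(x)$ of the average weight distribution has a unique zero $x_0$ in $(0,1-1/q]$, and that $P\{\dmin\le\alpha n\}$ decays polynomially in the length $n$ for each $\alpha<x_0$. The exact order of this decay is stated in \cite{LH}. The number $x_0$ is customarily read as the typical normalized minimum distance, although these results bound $\dmin$ only from below.

An upper bound requires that the codewords counted by the average be present in most codes. That they are, for regular binary ensembles, is a conjecture supported by statistical physics; see \cite[Sec.~1]{Rathi}. Rathi \cite{Rathi} and Barak and Burshtein \cite{BB07} approached it through the second moment, and Yang \cite{Yang} derived exact second-moment formulas over $\F$. The theorem of \cite{Rathi} assumes that a function of the overlap of two codewords has its maximum at independence, which has to be checked for each ensemble and each weight. Even then it gives only a confidence level, about $0.74$ near $x_0$ for $(c,d)=(3,6)$. The main difficulty is that this function is implicit and not concave, and at $x_0$ it takes the same value for identical codewords as for independent ones.

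In this paper, we solve the maximization problem and deduce the following, for $d>c\ge3$.
\begin{enumerate}
\item If $q=2$, or if $q\ge3$ and $d\ge d_0(q)$, then (Theorem~\ref{th:dmin})
\[
\dmin=x_0n+\frac{\ln n}{2\omega'(x_0)}+O_P(1).
\]
\item In the same cases, the number of codewords of a given linear weight, divided by its mean, has a positive limit law whenever the mean tends to infinity (Theorem~\ref{th:weight}). For $q=2$ this covers the whole interior of the range of possible normalized weights and proves the conjecture. For $q\ge3$ it covers normalized weights up to $1-1/q$.
\item The assertion $\dmin/n\to x_0$ is false in general. The bound of \cite{YHCZQ} holds up to a threshold $x^*\ge x_0$, and $x^*>x_0$ beyond an explicit field size, for instance when $(c,d)=(3,6)$ and $q\ge256$ (Theorem~\ref{th:large}).
\end{enumerate}
We do not compute $d_0(q)$, and we do not determine the minimum distance in the remaining nonbinary cases.

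To pass from moments to typical behavior we use the small subgraph conditioning method of Robinson and Wormald, in Janson's form \cite{Janson}. It was applied to related regular constraint problems in \cite{Moore,PP}. Discarding codes with light codewords before taking a second moment is a device also used by Silas \cite{Silas}.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:ens} introduces the growth rate $\Omega$ for pairs of codewords. This function is maximized in Sections~\ref{sec:bin} and~\ref{sec:nonbin}. Sections~\ref{sec:weight} and~\ref{sec:dmin} treat the weight distribution and the minimum distance of individual codes, and Section~\ref{sec:con} lists what remains open. Lemmas are proved in the appendices.

\section{Notations and Conventions}\label{sec:not}

\begin{itemize}
\item The degrees satisfy $d>c\ge3$, and we put $k=c-1$ and $D=d-1$. The length $n$ tends to infinity with $d\mid cn$.
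\item Logarithms are natural and $H$ denotes entropy. The distribution $\mu_x$ on $\F$ has mass $1-x$ at $0$ and mass $x/(q-1)$ at each other point. We put $H_q(x)=H(\mu_x)$.
\item We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$. The symbol $O_P(1)$ denotes a sequence that is bounded in probability.
\item A function or distribution on $\F^r$ is \emph{invariant} if it is unchanged by multiplication of the argument by any nonzero scalar. A \emph{line} is a one-dimensional subspace.
\item The $j$-fold additive convolution of $\nu$ is $\nu^{*j}$, and $\widehat\nu(\chi)=\sum_p\nu(p)\chi(p)$ for an additive character $\chi$. If $\nu$ is an invariant distribution on $\F^2$, then on the $q-1$ nontrivial characters that are trivial on a line $\ell$, its transform equals
\[
z_\ell=\frac{q\nu(\ell)-1}{q-1}\ge-\frac1{q-1}.
\]
\item The \emph{type} of $r$ words of equal length is the empirical distribution on $\F^r$ of their coordinates, averaged over nonzero scalar multiples. The number of $r$-tuples of length $n$ and type $\mu$ is $\#_n(\mu)$.
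\end{itemize}

\section{Pairs of Codewords in Regular LDPC Codes}\label{sec:ens}

We use the ensemble of \cite{YHCZQ}. There are $n$ variable nodes with $c$ sockets each and $cn/d$ check nodes with $d$ sockets each. The sockets are matched uniformly at random, and the edges receive independent uniform labels from $\F^\times$. A word is a codeword if at each check the incoming symbols, multiplied by their labels, sum to zero. Let $A(l)$ be the number of codewords of weight $l$. Call $l$ \emph{admissible} unless $q=2$ and $cl$ is odd, in which case $A(l)=0$. The growth rate of $E[A(l)]$ is
\begin{equation}\label{eq:omega}
\omega(x)=\frac cd\inf_{t>0}\ln\frac{g(t)}{t^{dx}}-kH_q(x),\qquad
g(t)=\frac{[1+(q-1)t]^d+(q-1)(1-t)^d}{q}.
\end{equation}
Put $x_1=1-1/d$ if $q=2$ and $d$ is odd, and $x_1=1$ otherwise. No codeword has weight above $x_1n$. We rely on the following results.

\begin{theorem}[{\cite[Theorems 4.5, 5.6 and its proof, 6.1, 6.2]{YHCZQ}}]\label{th:known}
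\begin{enumerate}
\item[(a)] For $x\in(0,x_1)$ the infimum in \eqref{eq:omega} is attained, at a point $t\le1$ if $x\le1-1/q$.
\item[(b)] There is $x_0\in(0,1-1/q)$ such that $\omega<0$ on $(0,x_0)$, $\omega(x_0)=0$, and $\omega'>0$ on $[x_0,1-1/q)$.
\item[(c)] For $0<x<q^{-2}$, we have $\omega(x)<(\frac c2-1)x\ln x+[\ln(q-1)+\frac c2\ln D+3c]x$.
\item[(d)] Let $l_0\ge1$, and put $\Delta=0$ if $l_0$ is admissible and $\Delta=1$ otherwise. For $0<\alpha<x_0$,
\begin{equation}\label{eq:old}
P\{l_0\le\dmin\le\alpha n\}=O\bigl(n^{-\lceil(c-2)(l_0+\Delta)/2\rceil}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{definition}
For an invariant distribution $\mu$ on $\F^r$, where $r\in\{1,2\}$, let
\begin{equation}\label{eq:h}
h(\mu)=\inf_\nu\Bigl\{\ln Z(\nu)-d\sum_p\mu(p)\ln\nu(p)\Bigr\},\qquad
\Omega(\mu)=\frac cdh(\mu)-kH(\mu).
\end{equation}
Here $\nu$ ranges over positive invariant distributions, and $Z(\nu)=\nu^{*d}(0)$. We call $\mu$ \emph{interior} if the infimum is attained.
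\end{definition}

By convex duality, $h(\mu)$ is the largest entropy of a random zero-sum $d$-tuple with average marginal $\mu$. It is concave and upper semicontinuous. It is finite on a polytope, whose interior is the set of interior distributions. There the minimizer $\nu$ is unique and depends smoothly on $\mu$. These are standard facts on exponential families. The family here is nondegenerate because both $(0,\dots,0)$ and $(p,-p,0,\dots,0)$ have sum zero.

To an interior $\mu$ we attach its minimizer $\nu$, the number $Z=Z(\nu)$, and the distribution $m=\nu^{*D}$. The law $P_\mu(p_1,\dots,p_d)=\prod_i\nu(p_i)/Z$ on zero-sum tuples has marginals
\[
\mu=\nu m/Z.
\]
Let $T(p,p')=\nu(p')\nu^{*(D-1)}(p+p')/m(p)$ be the conditional law of one entry given another. It is a self-adjoint operator for the inner product of $L^2(\mu)$.

\begin{lemma}\label{le:der}
Let $\mu$ be interior. The operator $\Id+DT$ is positive definite on invariant functions, and for such a function $\phi$,
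\begin{equation}\label{eq:T}
\langle\phi,T\phi\rangle=\frac1{q^rZ}\sum_\chi\widehat\nu(\chi)^{D-1}\,\widehat{\nu\phi}(\chi)^2 .
\end{equation}
If $f$ is invariant with mean zero, the first two derivatives of $\Omega(\mu(1+\epsilon f))$ at $\epsilon=0$ are
\begin{equation}\label{eq:der}
\Omega'[f]=\langle f,k\ln m-\ln\nu\rangle,\qquad
\Omega''[f]=k\|f\|^2-c\langle f,(\Id+DT)^{-1}f\rangle .
\end{equation}
\end{lemma}

\begin{lemma}\label{le:count}
The expected number $N_n(\mu)$ of $r$-tuples of codewords of type $\mu$ is at most $n^{O(1)}e^{n\Omega(\mu)}$, uniformly in $\mu$. Uniformly over compact sets of interior types with admissible weights,
\begin{equation}\label{eq:count}
N_n(\mu)\sim\iota^r\det(\Id+DT)^{-1/2}\,\#_n(\mu)\,e^{n[\Omega(\mu)-H(\mu)]}.
\end{equation}
Here $\iota=2$ if $q=2$ and $\iota=1$ otherwise, and the determinant is taken on invariant functions of mean zero.
\end{lemma}

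For $r=1$ and $x\in(0,x_1)$, the distribution $\mu_x$ is interior and $\Omega(\mu_x)=\omega(x)$. Hence
\begin{equation}\label{eq:first}
E[A(l)]\asymp n^{-1/2}e^{n\omega(l/n)}
\end{equation}
for admissible $l$ with $l/n$ in a compact subset of $(0,x_1)$. Write $K$ for the operator $T$ of $\mu_x$. Let $z_x$ be the nontrivial Fourier coefficient of the minimizer; it is nonnegative for $x\le1-1/q$ by Theorem~\ref{th:known}(a). Put
\begin{equation}\label{eq:lambda}
\lambda_1=\frac{z_x^{D-1}(1-z_x)}{1-z_x^D},\qquad
\lambda_0=\frac{1+(q-1)z_x}{1+(q-1)z_x^D}\,\lambda_1 .
\end{equation}
Since $\nu^{*j}(u)=(1-z_x^j)/q+z_x^j1\{u=0\}$, direct substitution gives the spectrum of $K$. Constants have eigenvalue $1$. The invariant function of mean zero has eigenvalue $\lambda_0$. Each nontrivial multiplicative character $\psi$, extended by $\psi(0)=0$, has eigenvalue $\psi(-1)\lambda_1$.

For $r=2$, let $\M_x$ be the set of invariant distributions with both marginals equal to $\mu_x$. It contains the \emph{product} $\mu_x\otimes\mu_x$, which is interior and has $\Omega=2\omega(x)$. It also contains $q-1$ \emph{diagonals}, supported on the lines $v=au$ with $a\ne0$, which have $\Omega=\omega(x)$.

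Let $\mu\in\M_x$ be interior. The function $Z(\nu)=q^{-2}[1+(q-1)\sum_\ell z_\ell^d]$ is symmetric in the lines, and $\mu(1,0)=\mu(0,1)$. So uniqueness of the minimizer gives $\nu(1,0)=\nu(0,1)$. For $a\neq0$ define
\[
G_a=\frac{\nu(0,0)\nu(1,a)}{\nu(1,0)^2},\qquad M_a=\frac{m(0,0)m(1,a)}{m(1,0)^2}.
\]
By \eqref{eq:der}, $\mu$ is stationary for $\Omega$ on $\M_x$ exactly when $G_a=M_a^k$ for all $a$. If all $G_a=1$, then $\nu$, $m$, and $\mu$ are product distributions.

\begin{lemma}\label{le:bdry}
Suppose that $Z$ is bounded away from zero on the invariant distributions on $\F^2$. Let $\mu$ maximize $\Omega$ on $\M_x$, where $x\in(0,x_1)$. If every point of $\F^2$ is a sum of $D$ points in the support of $\mu$, then $\mu$ is interior.
\end{lemma}

\begin{definition}
A point $x\in(0,x_1)$ with $\omega(x)\ge0$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $\Omega(\mu)<2\omega(x)$ for every $\mu\in\M_x$ other than the product and the diagonals;
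\item[(G2)] $kD\lambda_0^2<1$ and, if $q\ge3$, also $kD\lambda_1^2<1$.
\end{enumerate}
\end{definition}

\section{The Function $\Omega$ over the Binary Field}\label{sec:bin}

Let $q=2$ and $x\in(0,x_1)$. An element $\mu$ of $\M_x$ is determined by $b=\mu(1,1)$, and we write $F(b)=\Omega(\mu)$. The function $F$ is finite on an interval $[b_-,x]$ with $b_-<x^2$, and all of $(b_-,x)$ corresponds to interior distributions. There we can write
\[
\nu(u,v)=\tfrac14\bigl[1+z(-1)^u+z(-1)^v+w(-1)^{u+v}\bigr],\qquad 2|z|<1+w<2 .
\]
The distribution $m$ has the same form, with coefficients $z^D$ and $w^D$. Therefore
\begin{gather}
F'(b)=k\ln M-\ln G,\qquad G=1+\frac{4(w-z^2)}{(1-w)^2},\qquad M=1+\frac{4(w^D-z^{2D})}{(1-w^D)^2},\label{eq:GM}\\
1-2x=\frac{z(1+w^D)+z^D(1+w)}{1+2z^d+w^d}.\label{eq:curve}
\end{gather}
As $-d\ln G$ is the derivative of $h$ in $b$, and the second derivative of $h$ is negative, we have $dG/db>0$. Since $G=1$ at $b=x^2$, the numbers $w-z^2$ and $b-x^2$ have the same sign.

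The next lemma is the central step. It excludes every local maximum between the product and the diagonal.

\begin{lemma}\label{le:pos}
If $x^2<b<x$ and $F'(b)=0$, then $F''(b)>0$.
\end{lemma}

\begin{lemma}\label{le:neg}
Let $b_-<b<x^2$. If $d$ is odd or $w\ge-z^2$, then $F'(b)>0$.
\end{lemma}

\begin{theorem}\label{th:bin}
For $q=2$ and all $d>c\ge3$, every $x\in(0,x_1)$ with $\omega(x)\ge0$ is good.
\end{theorem}

\begin{IEEEproof}
The inequality of arithmetic and geometric means gives $|\lambda_0|=|z_x|^{D-1}/\sum_{j<D}z_x^{2j}\le1/D$. Since $k<D$, (G2) follows.

By Lemma~\ref{le:pos}, for every $x\in(0,x_1)$,
\begin{equation}\label{eq:posside}
F(b)<\max\{2\omega(x),\omega(x)\}\qquad(x^2<b<x).
\end{equation}
For odd $d$, Lemma~\ref{le:neg} completes the proof of (G1).

Let $d$ be even. Complementing either word preserves $\Omega$, so we may assume $x\le1/2$. If $x=1/2$, then $F(b)=F(1/2-b)$ and $\omega(x)>0$, so \eqref{eq:posside} suffices.

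Now let $x<1/2$, and suppose that $F(b)\ge2\omega(x)$ for some $b<x^2$. Consider the compact set $\mathcal N=\bigcup_{0\le y\le x}\M_y$. On it $\omega(y)\le\omega(x)$, by Theorem~\ref{th:known}(b). In view of \eqref{eq:posside}, the maximum of $\Omega$ on $\mathcal N$ is attained at some $\mu\in\M_y$ with $\mu(1,1)<y^2$. The support of $\mu$ contains $(0,0)$, $(0,1)$, and $(1,0)$, and $Z\ge1/4$ for even $d$. So $\mu$ is interior by Lemma~\ref{le:bdry}. Its parameters satisfy $w<0$ by Lemma~\ref{le:neg}, and $z>0$ by \eqref{eq:curve}.

We improve $\mu$ by reversing the sign of $w$. The argument combines a H\"older step, in the spirit of \cite{GSV}, with the expansion behind Griffiths' inequality. Let $\tilde m$ be $m$ with $w^D$ replaced by $|w|^D$; it is again a positive distribution. For every $\nu'$, Parseval's identity and H\"older's inequality give
\[
\sum\nu'\tilde m\le Z(\nu')^{1/d}Z^{D/d}.
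\]
For every $\mu'$, Jensen's inequality gives $\ln\sum\nu'\tilde m\ge H(\mu')+\sum\mu'\ln(\nu'\tilde m)$. Inserting both in \eqref{eq:h}, we obtain
\begin{equation}\label{eq:holder}
\Omega(\mu')\ge H(\mu')+c\sum\mu'\ln\tilde m-\frac{cD}d\ln Z .
\end{equation}
With $(\mu,m)$ in place of $(\mu',\tilde m)$ this relation is an equality, because $\nu=Z\mu/m$.

Put $\sigma=(-1)^u+(-1)^v$, $\Phi(t)=\sum m^ce^{t\sigma}$, and $\tilde\Phi(t)=\sum\tilde m^ce^{t\sigma}$. Expand $m^c$ and $e^{t\sigma}$ in characters. For $t\ge0$ this shows that $\Phi(t)$ is a polynomial in $w^D$ with nonnegative coefficients. Its linear coefficient is positive, since $c\ge3$ and $z>0$. As $w^D<0$, we get $\Phi(t)<\tilde\Phi(t)$.

Take $\mu'=\tilde m^ce^{t\sigma}/\tilde\Phi(t)$, with the least $t\ge0$ for which $\mu'\{u=1\}\le y$. Then $\mu'\in\mathcal N$, and either $t=0$ or $\mu'\in\M_y$. In both cases
\begin{align*}
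H(\mu')+c\sum\mu'\ln\tilde m&=\ln\tilde\Phi(t)-2t(1-2y)\\
&>\ln\Phi(t)-2t(1-2y)\ge H(\mu)+c\sum\mu\ln m,
\end{align*}
where the last step is Jensen's inequality. By \eqref{eq:holder}, $\Omega(\mu')>\Omega(\mu)$, a contradiction.
\end{IEEEproof}

\section{The Function $\Omega$ over Nonbinary Fields}\label{sec:nonbin}

In this section $q\ge3$ is fixed, $d\to\infty$, and implied constants do not depend on $c$, $d$, or $x$. Every $z_\ell$ is at least $-1/2$. So for large $d$, every invariant distribution $\nu$ on $\F^2$ satisfies
\begin{equation}\label{eq:zero}
\nu^{*j}(0)\ge1/(2q^2)\qquad(j\ge D-1).
\end{equation}
We allow real $c\ge3$, which does not affect Lemmas~\ref{le:der} and~\ref{le:bdry}.

\begin{lemma}\label{le:stat}
Let $\mu\in\M_x$ be interior, stationary, and different from the product. Put $\xi=\nu(1,0)$ and $\beta=\max_{a\ne0}\nu(1,a)$. Then for large $d$ and all $p$,
\begin{gather}
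\mu(p)\lesssim\nu(p),\qquad m(p)\gtrsim\min\{1,D\nu(p)\},\label{eq:m}\\
\max\{1,\max_a\ln G_a\}\lesssim\frac{k(1+\beta/\xi^2)}{D(1+D\xi)}.\label{eq:contr}
\end{gather}
\end{lemma}

\begin{theorem}\label{th:nonbin}
For every $q\ge3$ there is $d_0(q)$ such that, whenever $d\ge d_0(q)$ and $3\le c<d$, every $x\in[x_0,1-1/q]$ is good.
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: Reduction to $\omega(x)=0$.} Put $L=dH_q(x)-h(\mu_x)$ and $\bar c=dH_q(x)/L$. Since $\omega(x)=H_q(x)-cL/d\ge0$, we have $\bar c\ge c$. Taking $\nu=\mu_x$ in \eqref{eq:h} gives $L\gtrsim\min\{1,dx\}$. At the minimizer $Z\ge1/q$, which gives $L\le\ln q$. Moreover, $\ln(1/x)\lesssim\ln d$ by Theorem~\ref{th:known}(c). Consequently
\begin{equation}\label{eq:cbar}
\bar c\lesssim(1+dx)\ln d,\qquad\text{and}\qquad \bar c\to\infty\ \text{ if }dx\gtrsim1 .
\end{equation}
From $\mu_x=\nu m/Z$ we get $x\le q(1-z_x)$. From \eqref{eq:lambda} we get $0\le\lambda_1\le\lambda_0\le qz_x^{(D-1)/2}/D$. Hence
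\[
kD\lambda_0^2\lesssim[1+d(1-z_x)]\,z_x^{D-1}\,\frac{\ln d}{d}\to0,
\]
which proves (G2).

The difference $\Omega(\mu)-2\omega(x)$ is affine in $c$, and it equals $H(\mu)-2H_q(x)\le0$ at $c=0$. It therefore suffices to prove (G1) with $\bar c$ in place of $c$. From now on $c=\bar c$ and $k=\bar c-1\ge2$, so that $\Omega=0$ at the product and at the diagonals.

\emph{Step 2: A maximizer is strongly correlated.} Suppose that (G1) fails along a sequence $d\to\infty$; we pass to subsequences freely. Then $\Omega$ has a maximizer $\mu$ on $\M_x$ that is neither the product nor a diagonal. Its support contains the nonzero points of two lines. Every element of $\F$ is a sum of $j$ nonzero elements, for each $j\ge2$. So $\mu$ is interior, by \eqref{eq:zero} and Lemma~\ref{le:bdry}.

By \eqref{eq:m}, $x\lesssim\xi+\beta$. Thus \eqref{eq:cbar} gives
\begin{equation}\label{eq:k}
k\lesssim(1+D\xi+D\beta)\ln D\le(1+D\xi)(1+\beta/\xi^2)\ln D .
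\end{equation}
Together with \eqref{eq:contr}, this forces $\beta/\xi^2\ge D^{1/3}$ for large $d$. In particular $\xi\to0$, and so $\nu(0)\gtrsim\mu(0)\ge1-x-O(\xi)\gtrsim1$. Therefore $\max_aG_a\gtrsim D^{1/3}$, and \eqref{eq:contr} becomes
\begin{equation}\label{eq:strong}
D\xi^2(1+D\xi)\ln D\lesssim k\beta .
\end{equation}
Let $\ell$ be a line $v=au$, $a\ne0$, with $\nu(1,a)=\beta$. We shall find a direction $f$ tangent to $\M_x$ with $\Omega''[f]>0$, which contradicts maximality.

\emph{Step 3: The case $D(\xi+\beta)\to0$.} Here $\widehat\nu(\chi)^{D-1}\to1$ for every $\chi$. By \eqref{eq:T} and Parseval's identity, $DT$ dominates the operator of multiplication by $\rho=(1-o(1))D\nu/m$. Hence
\[
\Omega''[f]\ge\sum\mu f^2\,\frac{k\rho-1}{1+\rho}.
\]
It suffices to find a nonzero tangent $f$ supported where $k\rho>1$. This inequality holds at $0$. For $p\in\ell\setminus\{0\}$, distinguish whether one or at least two of the $D$ summands defining $m$ are nonzero. Using \eqref{eq:strong}, we get
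\[
m(p)\le D\beta+O(D^2(\xi+\beta)^2)=D\beta+o(kD\beta).
\]
So $k\rho(p)\ge2-o(1)$.

Among the other lines, let $\ell'$ be one whose nonzero points have the largest $\nu$-mass, say $\beta'$. A sum equal to $p\in\ell'\setminus\{0\}$ has a summand outside $\ell$. Hence
\[
m(p)\le D\beta'+O(D^2\beta'(\xi+\beta))=(1+o(1))D\beta',
\]
and again $k\rho(p)\ge2-o(1)$.

If $\ell'$ is not a coordinate axis, move mass from $\ell'\setminus\{0\}$ to $\ell\setminus\{0\}$. Otherwise the last estimate holds on both axes, and we move mass from them to $\ell\setminus\{0\}$ and to $0$. Either move gives the required $f$.

\emph{Step 4: The case $D(\xi+\beta)\gtrsim1$.} If $\beta\le\xi$, then \eqref{eq:k} and \eqref{eq:strong} give $D\xi^2\lesssim\beta$, whence $\beta\asymp\xi\asymp1/D$. So in any event $\beta\gtrsim\xi$ and $D\beta\gtrsim1$. By \eqref{eq:m}, $\mu(p)\gtrsim\beta$ on $\ell\setminus\{0\}$. It follows that $dx\gtrsim1$, that $c\to\infty$, and that
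\begin{equation}\label{eq:off}
\mu(\ell^c)\lesssim\min_{p\in\ell}\mu(p),
\end{equation}
where $\ell^c$ is the complement of $\ell$.

Put $w=\max\{z_\ell,0\}$. We claim that $cw^D\to\infty$. If $\beta\le\xi$, this holds because $1-w\lesssim1/D$. If $\beta>\xi$, then $z_\ell$ is the largest nontrivial Fourier coefficient of $\nu$. A bound $cw^D=O(1)$ would then give $m=q^{-2}(1+O(1/c))$. Hence $\ln G_a=k\ln M_a=O(1)$ for all $a$, contrary to Step 2.

Let $\varphi=1_{\ell^c}/m$. The union bound gives $m(\ell^c)\le D\nu(\ell^c)$, so
\[
\|\varphi\|^2=\frac1Z\sum_{\ell^c}\frac\nu m\ge\frac1D .
\]
Let $\phi$ be invariant, and let $\chi$ be a nontrivial character that is trivial on $\ell$. Then
\[
\widehat{\nu\phi}(1)-\widehat{\nu\phi}(\chi)=\frac{qZ}{q-1}\langle\phi,\varphi\rangle .
\]
Also, all Fourier coefficients of $\nu\phi$ are $O(\|\phi\|)$, by the Cauchy--Schwarz inequality and $\nu\lesssim m$. In \eqref{eq:T}, keep the terms of the characters $1$ and $\chi$. Each negative term is $O(2^{-D}\|\phi\|^2)$. We obtain
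\[
\Id+DT\succeq(1-\epsilon)(\Id+\gamma w^D\Pi),\qquad\epsilon=O(D2^{-D}),
\]
where $\Pi$ is the orthogonal projection onto $\varphi$ and $\gamma>0$ is a constant.

Let $f=\varphi$ on $\ell^c$. Choose the values of $f$ on $\ell\setminus\{0\}$ and at $0$ so that $\mu f$ has zero marginals. This is possible because $\mu\varphi$ has the same mass on both axes. The compensating masses are $O(\mu(\ell^c)^{1/2}\|\varphi\|)$, so \eqref{eq:off} gives $\|f\|\lesssim\|\varphi\|=\|\Pi f\|$. Therefore, for a constant $\gamma'>0$,
\[
\frac{\Omega''[f]}{\|f\|^2}\ge k-\frac{c(1-\gamma'w^D)}{1-\epsilon}\ge\gamma'cw^D-1-o(1)>0 .
\]
This is the desired contradiction.
\end{IEEEproof}

\section{Weight Distributions of Individual Codes}\label{sec:weight}

Consider a cycle of length $2j$ in the Tanner graph, where $j\ge1$. Traverse it, and multiply over its variable nodes the ratio of the outgoing label to the incoming label. Call the cycle \emph{singular} if the product is $(-1)^j$; this does not depend on the orientation. Let the index $i$ run over the classes of cycles, a class being specified by $j$ and by whether the cycle is singular. Define
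\[
(\eta_i,\delta_i)=\begin{cases}
\Bigl(\dfrac{(kD)^j}{2j(q-1)},\ \lambda_0^j+(q-2)\lambda_1^j\Bigr)&\text{for a singular class},\\[3mm]
\Bigl(\dfrac{(q-2)(kD)^j}{2j(q-1)},\ \lambda_0^j-\lambda_1^j\Bigr)&\text{for a nonsingular class}.
\end{cases}
\]
Nonsingular classes are omitted when $q=2$. Under (G2),
\begin{equation}\label{eq:Xi}
\Xi:=\exp\sum_i\eta_i\delta_i^2=(1-kD\lambda_0^2)^{-1/2}(1-kD\lambda_1^2)^{-(q-2)/2}<\infty,
\end{equation}
where the last factor is $1$ if $q=2$.

The \emph{planted ensemble} is the ensemble reweighted by $A(l)/E[A(l)]$.

\begin{lemma}\label{le:plant}
Let $l$ be admissible with $l/n\to x\in(0,x_1)$.
\begin{enumerate}
\item[(a)] In the original ensemble, the numbers of cycles in the various classes converge jointly to independent Poisson variables $N_i$ with means $\eta_i$. In the planted ensemble the same holds with means $\eta_i(1+\delta_i)$. Moreover, $\delta_i>-1$.
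\item[(b)] For some $\epsilon>0$, the probability of $\{\dmin>\epsilon n\}$ tends to one in both ensembles.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{th:weight}
Suppose that $l/n\to x$ and $E[A(l)]\to\infty$. Assume either that $q=2$ and $0<x<x_1$, or that $q\ge3$, $d\ge d_0(q)$, and $0<x\le1-1/q$. Then
\[
\frac{A(l)}{E[A(l)]}\longrightarrow W=\prod_i(1+\delta_i)^{N_i}e^{-\eta_i\delta_i}
\]
in distribution, and $0<W<\infty$ almost surely.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:first}, $\omega(x)\ge0$. So $x$ is good by Theorem~\ref{th:bin} or~\ref{th:nonbin}. Put $Y=A(l)1\{\dmin>\epsilon n\}$, with $\epsilon$ as in Lemma~\ref{le:plant}(b). Then $P\{Y=A(l)\}\to1$ and $E[Y]\sim E[A(l)]$. Moreover, the ensemble reweighted by $Y/E[Y]$ is within $o(1)$ of the planted ensemble in total variation.

We apply Janson's theorem \cite[Theorem~1]{Janson} to $Y\ge0$. Its hypotheses are:
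\begin{itemize}
\item a family of counts has independent Poisson limits with means $\eta_i$;
\item after reweighting by $Y/E[Y]$, it has independent Poisson limits with means $\eta_i(1+\delta_i)$, where $\delta_i>-1$;
\item $\limsup E[Y^2]/E[Y]^2\le\exp\sum_i\eta_i\delta_i^2<\infty$.
\end{itemize}
Its conclusion is that $Y/E[Y]\to W$ in distribution, with $0<W<\infty$ almost surely. Only the third hypothesis remains to be checked. We split the pairs of codewords counted by $Y^2$ according to their type $\mu\in\M_{l/n}$.

Suppose first that $\mu\{v\ne au\}\le\epsilon$ for some $a\ne0$. The second word minus $a$ times the first is then a codeword of weight at most $\epsilon n$, so it is zero. These pairs contribute at most $(q-1)E[A(l)]=o(E[A(l)]^2)$.

Next consider the remaining types outside a small fixed neighborhood of the product. By (G1) and upper semicontinuity, $\Omega-2\omega(l/n)$ is bounded above on them by a negative constant. By Lemma~\ref{le:count} their contribution is negligible.

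Finally, write $\mu=(\mu_{l/n}\otimes\mu_{l/n})(1+f)$ near the product. Here $f$ lies in the $(q-1)$-dimensional space $\mathcal F$ of invariant functions whose conditional means given $u$ and given $v$ vanish. At the product, $T=K\otimes K$. The space $\mathcal F$ is spanned by the product of the mean-zero invariant functions of $u$ and of $v$, together with the functions $\psi(u)\overline{\psi(v)}$. So the eigenvalues $\tau$ of $T$ on $\mathcal F$ are $\lambda_0^2$ once and $\lambda_1^2$ with multiplicity $q-2$. By \eqref{eq:der} and (G2), the Hessian of $-\Omega$ on $\mathcal F$ has the positive eigenvalues $(1-kD\tau)/(1+D\tau)$.

Let $\pi_n(\mu)$ be the probability that two independent uniform words of weight $l$ have type $\mu$. By Stirling's formula, $\pi_n(\mu)=(1+o(1)+O(\|f\|))\,C_ne^{-nI(\mu)}$. Here $C_n$ does not depend on $\mu$, and
\[
I(\mu)=2H_q(l/n)-H(\mu)=\tfrac12\|f\|^2+O(\|f\|^3).
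\]
Formula \eqref{eq:count} now gives
\[
\frac{N_n(\mu)}{E[A(l)]^2}=(1+o(1)+O(\|f\|))\,C_n\,e^{n[\Omega(\mu)-2\omega(l/n)]}\prod_\tau(1+D\tau)^{-1/2}.
\]
Sum over the lattice of types by Laplace's method, and compare with $\sum_\mu\pi_n(\mu)=1$. The sum tends to
\[
\prod_\tau(1+D\tau)^{-1/2}\Bigl(\frac{1-kD\tau}{1+D\tau}\Bigr)^{-1/2}=\Xi,
\]
as required.
\end{IEEEproof}

\begin{remark}
Under the assumptions of Theorem~\ref{th:weight}, $\ln A(l)=\ln E[A(l)]+O_P(1)$. In particular, for every binary ensemble with $d>c\ge3$, every $x\in(0,x_1)$ with $\omega(x)>0$, and admissible $l\sim xn$, we have $n^{-1}\ln A(l)\to\omega(x)$ in probability.
\end{remark}

\section{Minimum Distance of Individual Codes}\label{sec:dmin}

We can now prove the main result.

\begin{theorem}\label{th:dmin}
Let $d>c\ge3$. If $q=2$, or if $q\ge3$ and $d\ge d_0(q)$, then
\[
\dmin=x_0n+\frac{\ln n}{2\omega'(x_0)}+O_P(1).
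\]
In particular, $P\{\dmin\le\alpha n\}\to1$ for every $\alpha>x_0$.
\end{theorem}

\begin{IEEEproof}
Put $l^*=x_0n+\ln n/(2\omega'(x_0))$. By \eqref{eq:first} and Taylor's formula,
\[
E[A(l)]\asymp e^{\omega'(x_0)(l-l^*)}
\]
for admissible $l$ with $|l-l^*|\le\ln n$. Let $s_n\to\infty$ with $s_n\le\ln n$. Choose an admissible $l\in[l^*+s_n-2,l^*+s_n]$. Theorem~\ref{th:weight} gives $P\{A(l)>0\}\to1$, so $P\{\dmin\le l^*+s_n\}\to1$.

For the other direction, choose $\alpha<x_0$ such that $\omega'$ is bounded below by a positive constant on a neighborhood of $[\alpha,x_0]$. By \eqref{eq:first}, the sum of $E[A(l)]$ over $\alpha n\le l\le l^*-s_n$ is dominated by a geometric series and is $O(e^{-\omega'(x_0)s_n})$. Together with \eqref{eq:old}, this gives $P\{\dmin\le l^*-s_n\}\to0$. Since $s_n$ may grow arbitrarily slowly, $\dmin-l^*$ is bounded in probability.
\end{IEEEproof}

The restriction on $d$ cannot be dropped. Over a large field, the average is dominated by rare graphs in which a small set of variables meets fewer checks than it has elements. We can exclude these by counting only words that could have minimum weight. Define
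\begin{gather*}
\omega^*(x)=\inf_{t>0,\ \sigma\ge1}\Bigl\{\frac cd\ln[1+\sigma(g(t)-1)]-cx\ln t-x\ln\sigma\Bigr\}-kH_q(x),\\
x^*=\sup\{\alpha\le1-1/q:\ \omega^*<0\text{ on }(0,\alpha]\}.
\end{gather*}
The choice $\sigma=1$ shows that $\omega^*\le\omega$, so $x^*\ge x_0$.

\begin{theorem}\label{th:large}
For all $q$ and all $d>c\ge3$, the bound \eqref{eq:old} holds for every $\alpha<x^*$. Moreover, $x^*>x_0$ if
\begin{equation}\label{eq:q1}
q-1\ge\bigl[d\,(1-c/d)^{-d(c-1)}\bigr]^{1/(c-2)},
\end{equation}
and also if $(c,d)=(3,6)$ and $q\ge256$.
\end{theorem}

\begin{IEEEproof}
The $l$ columns of the parity-check matrix in the support of a minimum-weight codeword have rank $l-1$. So this support meets at least $l-1$ checks.

The polynomial $g$ is the weight enumerator of one check. Consider the assignments of weight $cl$ to the check sockets that satisfy all checks and are nonzero on at least $l-1$ of them. For $t>0$ and $\sigma\ge1$, their number is at most
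\[
[1+\sigma(g(t)-1)]^{cn/d}\,t^{-cl}\sigma^{1-l}.
\]
Multiplying by $\#_n(\mu_{l/n})/\#_{cn}(\mu_{l/n})=n^{O(1)}e^{-knH_q(l/n)}$ bounds $P\{\dmin=l\}$. By compactness, finitely many pairs $(t,\sigma)$ make the exponent uniformly negative for $l/n\in[x_0/2,\alpha]$. Smaller weights are covered by Theorem~\ref{th:known}(d). This proves the first assertion.

The infimum in \eqref{eq:omega} is attained at $t$ when $x=x(t):=tg'(t)/(dg(t))$. Let $t_0$ correspond to $x_0$. At $(x,t,\sigma)=(x_0,t_0,1)$, the derivative in $\sigma$ of the expression defining $\omega^*$ is $[c(g-1)-tg']/(dg)$. Thus $\omega^*(x_0)<0$ provided that
\begin{equation}\label{eq:crit}
tg'(t)>c\,(g(t)-1)
\end{equation}
holds at $t_0$. In that case $x^*>x_0$, by upper semicontinuity. Both $tg'/g$ and $tg'/(g-1)$ are increasing in $t$. It therefore suffices to find one $t$ satisfying \eqref{eq:crit}, with $x=x(t)\le1/2$ and $\omega(x)<0$.

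Put $s=(q-1)t$. Then
\[
g=1+\sum_{j\ge2}\binom dj\theta_js^j,\qquad\frac{q-2}{(q-1)^2}\le\theta_j\le\frac1{q-1}.
\]
Hence $xg\le\bar x:=s[(1+s)^D-1]/(q-1)$. Under \eqref{eq:crit},
\[
\frac cd\ln g<\frac{xg\ln g}{g-1}\le x(1+\ln g).
\]
Insert this and $H_2(x)\ge x[\ln(1/x)+1-x]$ into the identity $\omega(x)=-kH_2(x)+x\ln(q-1)+\frac cd\ln g-cx\ln s$. We obtain
\begin{equation}\label{eq:test}
\frac{\omega(x)}x<1-k(1-\bar x)+\ln\frac{(q-1)\bar x^{k}}{s^c}.
\end{equation}

Assume \eqref{eq:q1}, and take $s=c/(d-c)$. Since $(1+s)^d=(1-c/d)^{-d}\ge e^c$, condition \eqref{eq:q1} gives $q-1\ge e(1+s)^d$. So $t<1$ and $\bar x<1/2$. From $ds=c(1+s)$ one computes
\[
tg'-c(g-1)=c[1-(1-t)^D]>0 .
\]
The argument of the logarithm in \eqref{eq:test} is at most $d(1+s)^{dk}/(q-1)^{c-2}\le1$. Hence $\omega(x)<0$.

For $(c,d)=(3,6)$ and $q\ge256$, take $s=4/5$. Then
\[
(q-1)[tg'-3(g-1)]\ge-9.6+\tfrac{254}{255}\cdot10.86>0,\qquad\bar x\le\frac{14.32}{q-1}<0.057 .
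\]
The right side of \eqref{eq:test} is below $-0.88+\ln1.58<0$.
\end{IEEEproof}

\begin{remark}
For $c=3$, the right side of \eqref{eq:q1} is $O(d)$. So $d_0(q)$ must grow at least linearly in $q$.

Kasai et al.\ \cite{Kasai} observed that the zero of the growth rate is not monotone in the field size. In fact, keeping only the constant and leading terms of $g$ gives $\omega(x)\ge(1-c/d)x\ln q-O(1)$, so $x_0\to0$ as $q\to\infty$. In contrast, the linear lower bound on the size of stopping sets \cite{OVZ} bounds $\dmin$ from below independently of $q$. The non-monotonicity of $x_0$ therefore cannot by itself be read as a property of typical codes.
\end{remark}

\section{Conclusion}\label{sec:con}

For binary regular ensembles with $d>c\ge3$, Theorems~\ref{th:weight} and~\ref{th:dmin} determine the typical weight distribution and the minimum distance, with no further hypothesis. Over each nonbinary field they apply to all but finitely many degree pairs, and Theorem~\ref{th:large} shows that exceptions exist. It remains open to identify the exceptional triples $(q,c,d)$ exactly and to find their minimum distance. We do not claim that $x^*$ is sharp.

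\appendices

\section{Proofs of Lemmas in Section~\ref{sec:ens}}

\begin{IEEEproof}[Proof of Lemma~\ref{le:der}]
Under $P_\mu$,
\begin{equation}\label{eq:cov}
E\Bigl[\Bigl(\sum_i\phi(p_i)\Bigr)^2\Bigr]=d\,\langle\phi,(\Id+DT)\phi\rangle .
\end{equation}
The tuples $(0,\dots,0)$ and $(p,-p,0,\dots,0)$ show that this is positive for invariant $\phi\ne0$. Formula \eqref{eq:T} follows by Fourier inversion of $\nu^{*(D-1)}$.

By \eqref{eq:h}, the derivative of $h$ in the direction $f$ is $-d\langle f,\ln\nu\rangle$. Adding $\epsilon\phi$ to $\ln\nu$, where $\phi$ has mean zero, adds $\epsilon(\Id+DT)\phi$ to $\ln\mu$ to first order. So the second derivative of $h$ is $-d\langle f,(\Id+DT)^{-1}f\rangle$. The first two derivatives of $H$ are $-\langle f,\ln\mu\rangle$ and $-\|f\|^2$. Since $\mu=\nu m/Z$, we obtain \eqref{eq:der}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:count}]
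A fixed tuple of type $\mu$ induces on the check sockets a uniform element of the set $\mathcal T$ of sequences of length $cn$ and type $\mu$. Weighting sequences by products of $\nu$ shows that at most $e^{(cn/d)h(\mu)}$ elements of $\mathcal T$ satisfy all checks. This gives the upper bound.

For interior $\mu$, each satisfying element of $\mathcal T$ has probability $e^{-(cn/d)h(\mu)}$ under $P_\mu^{\otimes cn/d}$. Each element of $\mathcal T$ has probability $e^{-cnH(\mu)}$ under $\mu^{\otimes cn}$. Thus
\[
N_n(\mu)=\#_n(\mu)\,e^{n[\Omega(\mu)-H(\mu)]}\,\frac{P_\mu^{\otimes cn/d}(\mathcal T)}{\mu^{\otimes cn}(\mathcal T)}.
\]
Apply the lattice local limit theorem, at the mean, to the vector that counts the nonzero entries on each line. By \eqref{eq:cov}, the ratio of the two covariance determinants is $\det(\Id+DT)$.

For $q\ge3$, a check can contain exactly two or exactly three nonzero entries, all on any given line. So the count vectors generate the full integer lattice. For $q=2$ they generate the even integers if $r=1$, and the triples with entries of equal parity if $r=2$. These lattices have index $2^r$, and they contain the required count vector when the weights are admissible.
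\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:bdry}]
For $0<\epsilon\le1$, the distribution $\mu^\epsilon=(1-\epsilon)\mu+\epsilon\,\mu_x\otimes\mu_x$ is interior. Its minimizer satisfies $\nu^\epsilon\ge Z(\nu^\epsilon)\mu^\epsilon$. By the hypotheses, $m^\epsilon$ stays bounded away from zero as $\epsilon\to0$. By \eqref{eq:der},
\[
\frac d{d\epsilon}\Omega(\mu^\epsilon)=\sum(\mu_x\otimes\mu_x-\mu)(c\ln m^\epsilon-\ln\mu^\epsilon).
\]
If $\mu$ vanished somewhere, this would tend to $+\infty$. But concavity of $h$ gives $\liminf_{\epsilon\to0}\Omega(\mu^\epsilon)\ge\Omega(\mu)$, so $\mu$ would not be a maximizer. Hence $\mu$ is positive, and $\nu^\epsilon$ has a positive limit point $\nu$. It satisfies $\mu=\nu m/Z$, so it attains the infimum in \eqref{eq:h}.
\end{IEEEproof}

\section{Proofs of Lemmas in Section~\ref{sec:bin}}

\begin{IEEEproof}[Proof of Lemma~\ref{le:pos}]
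The symbols introduced in this proof are local to it. Since $z^2<w<1$, we can write $w=e^{-2\theta}$ and $z=\rho e^{-\theta}$, with $\theta>0$ and $|\rho|<1$. Then \eqref{eq:GM} and \eqref{eq:curve} become
\[
G-1=\frac{1-\rho^2}{\sinh^2\theta},\qquad M-1=\frac{1-\rho^{2D}}{\sinh^2D\theta},\qquad
1-2x=\frac{\rho\cosh D\theta+\rho^D\cosh\theta}{\cosh d\theta+\rho^d}.
\]

\emph{Step 1: The slope of the constraint curve.} Let primes denote derivatives in $b$, and put $y=\rho^{D-1}$. Differentiating the last equation gives $\mathcal A\rho'=\mathcal B\rho\,\theta'$, where
\begin{align*}
\mathcal A&=\cosh d\theta\,(\cosh D\theta+Dy\cosh\theta)-Dy\rho^2\cosh D\theta-\rho^{2D}\cosh\theta,\\
\mathcal B&=\cosh d\theta\,(\sinh D\theta+Dy\sinh\theta)+(d-\rho^{2D})\sinh\theta+y(d-D\rho^2)\sinh D\theta .
\end{align*}
Introduce
\begin{align*}
e_1&=\cosh d\theta-1,&J_1&=1-\rho^{2D}+Dy(1-\rho^2),\\
e_2&=\sinh D\theta-D\sinh\theta,&J_2&=2(1+y)+(D-1)y(1-\rho^2).
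\end{align*}
Clearly $e_1,e_2>0$. We have $J_1\ge0$, because $\sum_{j<D}\rho^{2j}\ge D|y|$. We also have $J_2\ge0$, because for $y<0$,
\[
1/|y|-1\ge\ln(1/|y|)\ge\tfrac12(D-1)(1-\rho^2).
\]
Comparing power series gives $e_2\le\frac13D\theta(\cosh D\theta-1)\le\frac13De_1\sinh\theta$. Also $d/(D-1)\le3$. Hence every term is nonnegative, and the first is positive, in the rearrangement
\[
\mathcal B=e_1e_2+J_1\sinh\theta+DJ_2\Bigl(\sinh\theta+\frac{e_2}{D-1}\Bigr)+(1+y)\Bigl(De_1\sinh\theta-\frac{d\,e_2}{D-1}\Bigr).
\]
Put $\tau=\tanh(d\theta/2)$ and $\kappa=\cosh((D-1)\theta/2)/\cosh(d\theta/2)$. Then
\[
\kappa=\cosh\theta-\tau\sinh\theta=\cosh D\theta-\tau\sinh D\theta,\qquad e_1\kappa=\tau(\sinh D\theta+\sinh\theta).
\]
These identities give
\[
\mathcal A-\tau\mathcal B=\tau(1-y)e_2+\kappa J_1>0 .
\]
Thus $\rho'=s\rho\theta'$, where $s=\mathcal B/\mathcal A$ satisfies $0<s\le\coth(d\theta/2)$.

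\emph{Step 2: Reduction to one inequality.} Define
\[
C=\coth\theta,\qquad C_D=D\coth D\theta,\qquad Y=\frac{1+\rho^2}{1-\rho^2},\qquad Y_D=D\,\frac{1+\rho^{2D}}{1-\rho^{2D}}.
\]
Since $t\coth t$ is increasing and $d/2\le D$, we have $s\le2C_D/d$ and $C_D\ge C$. Step 1 gives
\[
(\ln G)'=-\theta'(1-G^{-1})[2C+s(Y-1)],\qquad
(\ln M)'=-\theta'(1-M^{-1})[2C_D+s(Y_D-D)].
\]
In particular $\theta'<0$, since $G'>0$.

Put $u=G^{-1/2}$ and $p=2/(1+u)\in(1,2)$. At a zero of $F'$ we have $M=G^{1/k}$. Since $k\ge2$,
\[
k(1-M^{-1})\ge2(1-u)=p(1-G^{-1}).
\]
So $F''>0$ will follow from
\[
\frac2s(pC_D-C)+p(Y_D-D)-(Y-1)>0 .
\]
As $2/s\ge d/C_D$, it is enough to prove that
\begin{equation}\label{eq:S}
S:=1+p+pY_D-Y>dC/C_D .
\end{equation}

\emph{Step 3: Proof of \eqref{eq:S}.} The function $t^2/\sinh^2t+t^2/3$ is increasing for $t>0$. Indeed, its derivative is $2t[\frac13-(t\cosh t-\sinh t)/\sinh^3t]$, and
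\[
t\cosh t-\sinh t=\int_0^tv\sinh v\,dv\le\int_0^t\sinh^2v\cosh v\,dv=\tfrac13\sinh^3t .
\]
Compare its values at $t$ and $Dt$, first for $t=\theta$ and then for $t=-\ln|\rho|$. The case $\rho=0$ follows by continuity. With $N=\frac23(D^2-1)$, we obtain
\[
C_D^2\ge C^2+N,\qquad Y_D^2\ge Y^2+N .
\]
The Cauchy--Schwarz inequality now gives $pY_D\ge Y+\sqrt{(p^2-1)N}$. Hence
\[
S^2\ge(1+p)^2+(p^2-1)N .
\]
On the other hand, $Y_D\ge Y$ and $Y+1=2(C^2-1)/(G-1)$. So
\[
S\ge2+(p-1)(Y+1)=2+\tfrac12(2-p)^2(C^2-1)\ge\tfrac12[3+(2-p)^2C^2]\ge\sqrt3\,(2-p)C .
\]
Combining the two bounds, we get
\[
\frac{S^2C_D^2}{C^2}\ge S^2+\frac{NS^2}{C^2}\ge(1+p)^2+N(2p-3)^2+2N .
\]
Since $N\ge2$, the first two terms on the right sum to at least $9p^2-22p+19\ge50/9$. Finally,
\[
d^2-2N=\frac{16-(D-3)^2}3\le\frac{48}9 .
\]
This proves \eqref{eq:S}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:neg}]
Here $G<1$, so the claim is clear if $M\ge1$. Otherwise $w^D<z^{2D}$, and either hypothesis gives $|w|\le z^2$. Hence
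\[
z^{2D}-w^D\le Dz^{2D-2}(z^2-w).
\]
Expanding $t^{D-1}$ about the midpoint of $[w,1]$ gives
\[
\frac{1-w^D}{1-w}=\frac D{1-w}\int_w^1t^{D-1}dt\ge D\Bigl(\frac{1+w}2\Bigr)^{D-1}\ge D|z|^{D-1}.
\]
By \eqref{eq:GM}, it follows that $1-M\le(1-G)/D$. Since $k<D$, Bernoulli's inequality yields $M^k\ge1-k(1-M)>G$.
\end{IEEEproof}

\section{Proofs of Lemmas in Sections~\ref{sec:nonbin} and~\ref{sec:weight}}

\begin{IEEEproof}[Proof of Lemma~\ref{le:stat}]
By \eqref{eq:zero}, $Z\gtrsim1$ and $m(0)\gtrsim1$. This gives $\mu\lesssim\nu$, and it gives the bound on $m$ at $p=0$.

For $p\ne0$, put $\eta=\min\{\nu(p),1/D\}$. Write $\nu=\eta U+(1-\eta)\nu'$, where $U$ is uniform on the nonzero multiples of $p$ and $\nu'$ is an invariant distribution. Keeping the terms with exactly one factor $U$, we get
\[
m(p)\ge D\eta(1-\eta)^{D-1}\,\frac{\nu'^{*(D-1)}(0)}{q-1}\gtrsim D\eta .
\]
This proves \eqref{eq:m}.

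Let $\Gamma=\max_a\max\{\ln G_a,1-G_a\}$. It is positive because $\mu$ is not the product. From $G_a=M_a^k$ we get $\Gamma\le k\max_a|M_a-1|$.

View $\nu$ as a $q\times q$ matrix. Any product of two entries in different rows and different columns is at most $\xi^2+\beta$. If $\Gamma<1/2$, then $\nu(u,v)=(1+O(\Gamma))\,\nu(u,0)\nu(0,v)/\nu(0,0)$ for all $u,v$. So in every case each $2\times2$ minor of $\nu$ is $O((\xi^2+\beta)\min\{1,\Gamma\})$.

The difference between $\nu$ and the product of its marginals is, entry by entry, a sum of such minors. Let $z$ be the Fourier coefficient attached to the axes, and let $w_a$ be the one attached to the line $v=au$. It follows that
\[
|w_a-z^2|\lesssim(\xi^2+\beta)\min\{1,\Gamma\}.
\]
Also $|z|,|w_a|\le1-\xi$. The distribution $m$ differs from the product of its marginals by $O(\max_a|w_a^D-z^{2D}|)$, and its minors obey the same bound. Since $M_a-1$ is a minor of $m$ divided by $m(1,0)^2$, \eqref{eq:m} yields
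\[
\Gamma\lesssim k\,\frac{D(1-\xi)^{D-1}(\xi^2+\beta)}{\min\{1,D\xi\}^2}\,\min\{1,\Gamma\}.
\]
Divide by $\min\{1,\Gamma\}$, and use $(1+D\xi)^3(1-\xi)^{D-1}\lesssim1$. This gives \eqref{eq:contr}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:plant}]
The planted ensemble can be generated as follows.
\begin{itemize}
\item Choose a uniform word of weight $l$.
\item Choose a uniform assignment of weight $cl$ to the check sockets that satisfies all checks.
\item Match zero sockets to zero sockets, and nonzero sockets to nonzero sockets, uniformly at random.
\item Label the zero edges independently and uniformly. The other labels are determined.
\end{itemize}
By the local limit theorem, the assignments at any fixed number of checks are asymptotically independent with law $P_{\mu_x}$.

(a) There are $(1+o(1))(cnD)^j$ ways to choose $j$ distinct checks in order, each with an entry socket and an exit socket. The values $(a_i,a_i')$ on these sockets have limiting law $\prod_i\mu_x(a_i)K(a_i,a_i')$. Given the values, the $i$th exit and the next entry are joined through a variable node with label ratio $g_i$ with probability
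\[
(1+o(1))\,\frac{k\,1\{a_{i+1}=g_ia_i'\}}{cn(q-1)\mu_x(a_{i+1})},
\]
where indices are taken modulo $j$. These probabilities multiply asymptotically.

Define $R_\gamma\phi(u)=\phi(\gamma u)$; this operator commutes with $K$. The expected number of rooted oriented cycles with ratios $g_1,\dots,g_j$ therefore tends to
\[
\Bigl(\frac{kD}{q-1}\Bigr)^j\tr(K^jR_\gamma),\qquad\gamma=g_1\cdots g_j .
\]
In the original ensemble, the same count gives this expression without the trace. By the spectrum of $K$,
\[
\tr(K^jR_\gamma)=1+\lambda_0^j+\lambda_1^j\sum_{\psi\ne1}\psi((-1)^j\gamma).
\]
This is $1+\delta_i$ for the class $i$ of the cycle. It is positive because all entries of $K$ are positive. Summing over the ratios and dividing by $2j$ gives the stated means.

The same computation applies to vertex-disjoint families of cycles. A union of distinct overlapping cycles has more edges than vertices, so such families contribute $O(1/n)$. Hence all joint factorial moments converge to those of independent Poisson variables.

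(b) For the original ensemble, use \eqref{eq:old}. For the planted ensemble, note that every check meeting the support of a codeword meets it in at least two edges. So the $cj$ edges leaving a support of size $j$ end in some set of $\lfloor cj/2\rfloor$ checks.

Both classes of sockets have size linear in $n$. For a given support and a given set of checks, this event therefore has probability at most $(B_1j/n)^{cj}$, with a constant $B_1$. The union bound gives, with another constant $B_2$,
\[
P\{\dmin\le\epsilon n\}\le\sum_{1\le j\le\epsilon n}\binom nj\binom{cn/d}{\lfloor cj/2\rfloor}\Bigl(\frac{B_1j}n\Bigr)^{cj}
\le\sum_{1\le j\le\epsilon n}\bigl[B_2(j/n)^{c/2-1}\bigr]^j .
\]
Since $c\ge3$, this tends to zero for small $\epsilon$.
\end{IEEEproof}

\end{document}
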